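\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,booktabs,tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\Mor}{\mathsf{Mor}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\im}{\operatorname{\mathsf{im}}}
\newcommand{\base}{\operatorname{\mathsf{base}}}

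\title{Reachability and Trees in Coalgebra from Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coalgebra, reachability, tree unravelling}

\begin{document}

\begin{abstract}
The reachable part of an automaton can be computed inside any subautomaton
containing the initial state, always with the same result. We show that this
observation proves the main theorem of Wi{\ss}mann, Kocsis, Rot, and
Turkenburg on generalized reachability: the image of the coproduct of the
levels of a pointed coalgebra is reachable, and a coalgebra is reachable iff it
coincides with this image. The factorization system is arbitrary, so the
characterization of trees is included.

The known proof splits a subcoalgebra by building a compatible family of lifts.
Ours runs the construction on the subcoalgebra and reads off the splitting from
a three-line calculation. It needs only the existence and uniqueness of precise
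factorizations, and it therefore extends to some functors outside the scope of
the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

Breadth-first search visits a rooted graph level by level. The union of the
levels is the \emph{reachable part} of the graph. If each level holds one copy
of a vertex for every path leading to it, then the disjoint union of the levels
is the \emph{tree unravelling}.

Wi{\ss}mann, Kocsis, Rot, and Turkenburg~\cite{WKRT25,WKRT} showed that these
facts are two instances of one theorem about pointed coalgebras over a category
with an $(\E,\M)$-factorization system. They call a coalgebra
\emph{$\M$-reachable} if all $\M$-carried homomorphisms into it split. From the
levels of a coalgebra $C$ they construct an $\M$-carried homomorphism
$\rho_C\colon R\to C$. Their main result states that $R$ is $\M$-reachable, and
that $C$ is $\M$-reachable iff $\rho_C$ is
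invertible~\cite[Thm.~5.12, Cor.~5.14]{WKRT}. Ordinary reachability is the case
where $\M$ consists of monomorphisms, and trees are the case where $\M$
contains all morphisms.

We give a simpler proof of this result under the same hypotheses
(Theorem~\ref{thm:main}). The key idea is that the construction is
\emph{invariant} under every $\M$-carried homomorphism $h\colon S\to C$:
\begin{equation}\label{eq:inv}
  h\cdot\rho_S\cong\rho_C .
\end{equation}
This holds because each step of the construction takes the $\M$-part of a
factorization, and composing that part with $h$ gives a factorization of the
same kind. Now $\rho_R$ is the identity. So for an $\M$-carried
$h\colon S\to R$, the composite $h\cdot\rho_S$ is invertible, and $h$ splits.

Table~\ref{tab} compares the two proofs. The saving comes from the fact that
\eqref{eq:inv} is needed only in the base category. The isomorphisms between
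levels that witness it do not have to respect transitions, because
$h\cdot\rho_S$ is a homomorphism from the outset. One induction remains, and it
is the one which shows that the levels are well defined up to isomorphism. It
uses the uniqueness of precise factorizations, which is established in
\cite{WKRT} but not used in the proof of the theorem there. We include the
short argument, so that we import only two textbook facts on factorization
systems.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Task & Proof in \cite{WKRT} & Present proof\\
\midrule
Map into a subcoalgebra $S$ of $R$
  & Recursive choice of compatible lifts & Take $\rho_S$\\
Obtain a homomorphism
  & Glue the lifts and check the laws & Nothing to check\\
Obtain a splitting
  & Diagonal fill-in among coalgebras & Instance of \eqref{eq:inv}\\
Invert $\rho_C$ for reachable $C$
  & Lemma on minimal objects & Instance of \eqref{eq:inv}\\
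\bottomrule
\end{tabular}
\medskip
\caption{The steps of the two proofs.}\label{tab}
\end{table}

\subsection*{Related Work}
The theorem and the construction are those of \cite{WKRT25,WKRT}, and we know
of no other proof at this generality. For classes of monomorphisms, reachable
coalgebras were introduced by Ad\'amek, Milius, Moss, and Sousa~\cite{AMMS13}.
Their iterative construction was studied by Barlocco, Kupke, and
Rot~\cite{BKR19} and by Wi{\ss}mann, Milius, Katsumata, and
Dubut~\cite{WMKD19}, using Blok's notion of \emph{base}~\cite{Blok12}. We take
from these papers the view of the construction as the iteration of an operator.

They also contain the closest precedents of \eqref{eq:inv}. For functors
preserving inverse images, bases commute with direct
images~\cite[Sec.~5]{BKR19} and the reachable part is a
coreflection~\cite{WMKD19}. Both results concern monomorphisms. Our
contribution is to prove invariance for arbitrary $\M$ and to derive the
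universal property from it.

Precise morphisms come from \cite{WDKH19} and are a form of Weber's generic
morphisms~\cite{Weber04}, which in turn go back to Joyal's generic elements.
Neither Lemma~\ref{lem:unique} nor its proof is new.

\subsection*{Structure of the paper}
Sections~\ref{sec:prelims} and~\ref{sec:precise} recall the two kinds of
factorization that the construction uses. Section~\ref{sec:reach} proves the
main theorem. Section~\ref{sec:trees} specializes it to trees and treats a
functor without precise factorizations. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelims}

Fix a category $\CC$, an object $I$, and a functor $F\colon\CC\to\CC$.

\begin{nota}\label{nota}
We write $\inj_k$ for coproduct injections and $[f_k]$ for the copairing of a
family $(f_k)_{k\in\N}$. For morphisms $f,g$ with the same codomain,
\[
  f\cong g \quad\text{means that}\quad
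  f=g\cdot u\ \text{ for some isomorphism $u$ of $\CC$}.
\]
This equivalence relation is preserved by postcomposition. It is also preserved
by copairing: if $f_k=g_k\cdot u_k$ for isomorphisms $u_k$ and the domains of
the $g_k$ have a coproduct, then so do the domains of the $f_k$, and
$[f_k]=[g_k]\cdot\coprod_k u_k$.
\end{nota}

\begin{defi}
A \emph{pointed coalgebra} $(C,c,i_C)$, or $C$ for short, consists of morphisms
$c\colon C\to FC$ and $i_C\colon I\to C$. A \emph{homomorphism}
$h\colon(S,s,i_S)\to(C,c,i_C)$ is a morphism $h\colon S\to C$ with
$c\cdot h=Fh\cdot s$ and $h\cdot i_S=i_C$.
\end{defi}

If a homomorphism is invertible in $\CC$, then its inverse is a homomorphism.

\begin{defi}[{\cite[Def.~14.1]{AHS}}]
An \emph{$(\E,\M)$-factorization system} consists of two classes of morphisms,
each containing the isomorphisms and closed under composition, such that:
\begin{enumerate}
\item every morphism has the form $m\cdot e$ with $e\in\E$ and $m\in\M$;
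\item if $g\cdot e=m\cdot f$ with $e\in\E$ and $m\in\M$, then exactly one
  \emph{diagonal} $d$ satisfies $d\cdot e=f$ and $m\cdot d=g$.
\end{enumerate}
\end{defi}

We fix such a system, with no requirement that $\E$ consist of epimorphisms or
$\M$ of monomorphisms. We use two standard
facts~\cite[Props.~14.4 and~14.9]{AHS}.
\begin{itemize}
\item \emph{Uniqueness:} if $m\cdot e=m'\cdot e'$ with $e,e'\in\E$ and
  $m,m'\in\M$, then $m\cong m'$.
\item \emph{Cancellation:} if $g\cdot f\in\M$ and $g\in\M$, then $f\in\M$.
\end{itemize}
Write $\im f$ for the $\M$-part of any factorization of $f$. By uniqueness and
the closure properties of $\E$ and $\M$,
\begin{equation}\label{eq:im}
  f\cong g\implies\im f\cong\im g,
  \qquad\qquad
  h\cdot\im f\cong\im(h\cdot f)\quad\text{for }h\in\M.
\end{equation}

\section{Precise Morphisms}\label{sec:precise}

Intuitively, a map $P\to FY$ is precise with respect to injections if it
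mentions every element of $Y$, and with respect to all maps if it mentions
every element exactly once.

\begin{defi}[{\cite{WDKH19,WKRT}}]\label{def:precise}
A morphism $p\colon P\to FY$ is \emph{precise} (with respect to $\M$) if for
all $q\colon P\to FZ$ and all $m\colon Y\to X$ and $n\colon Z\to X$ in $\M$,
\[
  Fm\cdot p=Fn\cdot q
  \quad\implies\quad
  Fd\cdot p=q\ \text{ and }\ n\cdot d=m\ \text{ for some }d\colon Y\to Z.
\]
A \emph{precise factorization} of $f\colon P\to FX$ is a decomposition
$f=Fm\cdot p$ with $p$ precise and $m\in\M$. The functor $F$ \emph{admits
precise factorizations} if every such $f$ has one.
\end{defi}

The morphism $d$ need not be unique, but it lies in $\M$ by cancellation.

\begin{lem}[{\cite[Rem.~3.5]{WDKH19}, \cite[Lem.~3.12]{WKRT}}]\label{lem:unique}
Let $p\colon P\to FY$ and $q\colon Q\to FZ$ be precise, and let
$m\colon Y\to X$ and $n\colon Z\to X$ be in $\M$. If $Fm\cdot p\cong Fn\cdot q$,
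then $m\cong n$.
\end{lem}
\begin{proof}
Precomposition with an isomorphism preserves preciseness, so we may assume that
$Fm\cdot p=Fn\cdot q$. Applying Definition~\ref{def:precise} to $p$, $q$, and
$p$ in turn gives $d,d',d''\in\M$:
\begin{alignat*}{3}
  Fm\cdot p&=Fn\cdot q &\qquad\text{gives}\qquad
     Fd\cdot p&=q, &\qquad n\cdot d&=m;\\
  F\id_Z\cdot q&=Fd\cdot p &\qquad\text{gives}\qquad
     Fd'\cdot q&=p, &\qquad d\cdot d'&=\id_Z;\\
  F\id_Y\cdot p&=Fd'\cdot q &\qquad\text{gives}\qquad
     Fd''\cdot p&=q, &\qquad d'\cdot d''&=\id_Y.
\end{alignat*}
Then $d=d\cdot d'\cdot d''=d''$, so $d$ has the inverse $d'$.
\end{proof}

Write $\base f$ for the $\M$-part of any precise factorization of $f$. If
$f=Fm\cdot p$ is a precise factorization and $h\in\M$, then so is
$Fh\cdot f=F(h\cdot m)\cdot p$. Hence Lemma~\ref{lem:unique} gives the analogue
of \eqref{eq:im}:
\begin{equation}\label{eq:base}
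  f\cong g\implies\base f\cong\base g,
  \qquad\quad
  h\cdot\base f\cong\base(Fh\cdot f)\quad\text{for }h\in\M.
\end{equation}

\section{Generalized Reachability}\label{sec:reach}

\subsection{Universal Property}

\begin{defi}[{\cite[Def.~5.1]{WKRT}}]
A \emph{subcoalgebra} of a pointed coalgebra $C$ is a homomorphism
$h\colon S\to C$ with $h\in\M$. A \emph{splitting} of $h$ is a homomorphism
$t\colon C\to S$ with $h\cdot t=\id_C$. We call $C$ \emph{$\M$-reachable} if
each of its subcoalgebras has a splitting.
\end{defi}

Subcoalgebras need not be monic. By cancellation, a splitting is itself a
subcoalgebra.

\subsection{Construction}

\begin{asm}[{\cite[Asm.~5.9]{WKRT}}]
In the rest of this section, $F$ maps $\M$ into $\M$ and admits precise
factorizations.
\end{asm}

\begin{cons}[{\cite[Sec.~5.2]{WKRT}}]\label{cons}
The \emph{levels} $m_k\colon C_k\to C$ of a pointed coalgebra $(C,c,i_C)$ and
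the morphism $\rho_C\colon R\to C$ are given by
\[
  m_0=\im i_C,\qquad m_{k+1}=\base(c\cdot m_k),\qquad \rho_C=\im\,[m_k].
\]
As in \cite{WKRT}, the last step requires the coproduct $L=\coprod_k C_k$. We
say that $\rho_C$ \emph{exists} if this coproduct does; no other colimits are
assumed. We name the factorizations used:
\[
  i_C=m_0\cdot i',\qquad c\cdot m_k=Fm_{k+1}\cdot c_k,\qquad
  [m_k]=\rho_C\cdot e,
\]
where $i',e\in\E$ and the $c_k$ are precise. The first two equations say that
$[m_k]$ is a homomorphism from the \emph{coproduct of levels}
$(L,\ell,\inj_0\cdot i')$, where $\ell=[F\inj_{k+1}\cdot c_k]$. Since $e\in\E$
and $F\rho_C\in\M$, there is a unique $r$ making both squares commute:
\[
\begin{tikzcd}[column sep=14mm]
  L \arrow[r,"e"] \arrow[d,"\ell"'] &
  R \arrow[r,"\rho_C"] \arrow[d,dashed,"r"] &
  C \arrow[d,"c"]\\
  FL \arrow[r,"Fe"'] & FR \arrow[r,"F\rho_C"'] & FC
\end{tikzcd}
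\]
With $i_R=e\cdot\inj_0\cdot i'$, this makes
$\rho_C\colon(R,r,i_R)\to(C,c,i_C)$ a subcoalgebra.
\end{cons}

The following lemma holds for any choice of factorizations on either side. For
$h=\id_C$, it says that $\rho_C$ is well defined up to $\cong$.

\begin{lem}[Invariance]\label{lem:inv}
Let $h\colon(S,s,i_S)\to(C,c,i_C)$ be a subcoalgebra. If $\rho_C$ exists, then
so does $\rho_S$, and $h\cdot\rho_S\cong\rho_C$.
\end{lem}
\begin{proof}
Let $n_k$ be the levels of $S$. By \eqref{eq:im}, \eqref{eq:base}, and
induction on $k$,
\begin{align*}
  h\cdot n_0&\cong\im(h\cdot i_S)\cong m_0,\\
  h\cdot n_{k+1}&\cong\base(Fh\cdot s\cdot n_k)\cong\base(c\cdot h\cdot n_k)
     \cong\base(c\cdot m_k)=m_{k+1}.\\
\intertext{So the levels of $S$ have a coproduct and $[h\cdot n_k]\cong[m_k]$
(Notation~\ref{nota}). By \eqref{eq:im} again,}
  h\cdot\rho_S&\cong\im\,[h\cdot n_k]\cong\im\,[m_k]=\rho_C.\qedhere
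\end{align*}
\end{proof}

\begin{thm}[{\cite[Thm.~5.12, Cor.~5.14]{WKRT}}]\label{thm:main}
Let $\rho_C\colon R\to C$ be given by Construction~\ref{cons}.
\begin{enumerate}
\item $R$ is $\M$-reachable.
\item $C$ is $\M$-reachable iff $\rho_C$ is an isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
Put $e_k=e\cdot\inj_k$. As $\rho_C\cdot e_k=m_k$, cancellation gives
$e_k\in\M$. By the definitions of $i_R$ and $r$, we have $i_R=e_0\cdot i'$ and
$r\cdot e_k=Fe_{k+1}\cdot c_k$, so the $e_k$ are levels of $R$. Their copairing
$e$ is in $\E$, so we may take $\rho_R=\id_R$.

(1) Let $h\colon S\to R$ be a subcoalgebra. By Lemma~\ref{lem:inv},
$h\cdot\rho_S\cong\id_R$. Thus the homomorphism $h\cdot\rho_S$ is invertible,
and $\rho_S\cdot(h\cdot\rho_S)^{-1}$ is a splitting of $h$.

(2) If $\rho_C$ is an isomorphism, then $C$ is $\M$-reachable by (1).
Conversely, if $C$ is $\M$-reachable, then $\rho_C$ has a splitting
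$t\colon C\to R$. By Lemma~\ref{lem:inv} for the subcoalgebra $t$, we have
$t\cdot\rho_C\cong\id_R$. So $\rho_C$ has a left inverse as well as a right
inverse.
\end{proof}

This completes the proof of the main result. Invariance also shows that the
splitting in the definition of reachability is unique.

\begin{cor}
If $C$ is $\M$-reachable and $\rho_C$ exists, then every subcoalgebra
$h\colon S\to C$ has exactly one splitting.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:inv}, $\rho_S$ exists, and any two splittings $t,t'$ satisfy
$t\cdot\rho_C\cong\rho_S\cong t'\cdot\rho_C$. Since $\rho_C$ is invertible,
$t=t'\cdot u$ for some $u\colon C\to C$. Composing with $h$ gives $u=\id_C$.
\end{proof}

\section{Trees}\label{sec:trees}

Every category has the factorization system $(\Iso,\Mor)$ of isomorphisms and
arbitrary morphisms, and every functor preserves $\Mor$.

\begin{defi}[{\cite[Def.~6.1]{WKRT}}]
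A \emph{tree} is a $\Mor$-reachable pointed coalgebra. A \emph{tree
unravelling} of $C$ is a homomorphism from a tree to $C$.
\end{defi}

\begin{cor}[{\cite[Thm.~6.25, Cor.~6.26]{WKRT}}]\label{cor:trees}
Let $F$ admit precise factorizations with respect to $\Mor$, and let $L$ be the
coproduct of levels of $C$. Then $[m_k]\colon L\to C$ is a tree unravelling,
and $C$ is a tree iff it is isomorphic to $L$ as a pointed coalgebra.
\end{cor}
\begin{proof}
Take $e=\id_L$, so that $R=L$ and $\rho_C=[m_k]$, and apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}\label{rem:general}
Section~\ref{sec:reach} never uses the lifting property in
Definition~\ref{def:precise} directly. For any factorization system, the
precise morphisms may therefore be replaced by any class of morphisms
$p\colon P\to FY$ such that every $f\colon P\to FX$ has the form $Fm\cdot p$
with $p$ in the class and $m\in\M$, and such that the statement of
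Lemma~\ref{lem:unique} holds for the class. The next example shows that this
hypothesis is strictly weaker.
\end{rem}

\begin{exa}\label{exa}
Let $\CC=\Set$ and $\M=\Mor$. Let $FX$ be the set of terms $a(x_0,x_1)$ and
$b(x_0,x_1)$ with $x_0,x_1\in X$, modulo $a(x,x)=b(x,x)$. Maps act on the
arguments.

This functor does not admit precise factorizations. Indeed, suppose that
$p\colon1\to FY$ is precise. Since $F1$ is a singleton, both elements $a(0,1)$
and $b(0,1)$ of $F\{0,1\}$ have the form $Fd\cdot p$. Then both can be written
with the same symbol as $p$, which is false.

For $f\colon P\to FX$, let $\hat f\colon P\times\{0,1\}\to X$ send $(z,j)$ to
the $j$-th argument of $f(z)$. Call $p\colon P\to FY$ \emph{linear} if $\hat p$
is bijective. Every $f$ equals $F\hat f\cdot p$ for the linear map
$p(z)=\sigma_z((z,0),(z,1))$, where $\sigma_z\in\{a,b\}$ is a symbol with which
$f(z)$ can be written. For any factorization $f=Fm\cdot p$ with $p$ linear, we
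have $\hat f=m\cdot\hat p$ and thus $m\cong\hat f$. Finally, $f\cong g$ implies
$\hat f\cong\hat g$. So the linear maps satisfy the conditions of
Remark~\ref{rem:general}, and the conclusion of Corollary~\ref{cor:trees} holds
for $F$, with levels formed using linear maps.
\end{exa}

\section{Conclusions and Future Work}\label{sec:concl}

The equivalence between the universal property and the iterative construction,
for reachability as well as for trees, follows from the calculation which shows
that the construction is well defined. The finitary set functors admitting
precise factorizations with respect to $\Mor$ are exactly the analytic
ones~\cite{WKRT}, and Example~\ref{exa} shows that tree unravellings exist for
other finitary functors too. We leave open the problem of characterizing the
set functors for which every pointed coalgebra has a tree unravelling.

\end{document}
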